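\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\var{\mathrm{var}}
\def\obs{\mathrm{obs}}
\def\cB{\mathcal B}
\def\cS{\mathcal S}
\def\cD{\mathcal D}

\title{\bf Launch effects in two-sided experiments: minimax design, override groups, and two-way clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider experiments on the pairs formed by $I$ buyers and $J$ sellers, with spillovers on both sides. The target is the launch effect, which compares treating every pair with treating none. The contrasts of the standard two-sided design do not measure this effect. First, we determine its minimax mean squared error over all designs and all estimators. For spillovers of smoothness $s$, the order is $\min(I,J)^{-1}+\max(I,J)^{-2s/(2s+1)}$, whereas the standard design cannot improve on $\min(I,J)^{-2/3}$. An optimal design randomizes one side and overrides that assignment for small groups on the other side, where spillovers may be arbitrary. Second, for Lipschitz spillovers, including market-wide ones, we find the exact asymptotic minimax margin of error among designs with fixed row and column totals, and show that the same design attains it. Third, we show that least squares with two-way clustered standard errors gives valid inference under this design. When buyers greatly outnumber sellers, the launch effect can be estimated as precisely as in a seller experiment with no interference.
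\end{abstract}

\section{Introduction}

An online marketplace can often switch a feature on or off separately for each buyer--seller pair. It runs an experiment to decide whether to switch the feature on for all pairs. The effect of that decision is hard to measure. A buyer's dealings with one seller depend on the offers of the others, and a seller's behavior toward one buyer depends on its other customers \citep{blake,johari}.

Two-sided randomization was proposed for this setting \citep{johari,bajari}. Its standard form, which we call the product design, selects buyers and sellers independently and treats a pair when both members are selected. Under local interference, its design-based theory now includes central limit theorems \citep{masoero}, randomization tests \citep{liu} and covariate adjustment \citep{sudijono}. \citet{tian} show that factorial regression with two-way clustering is valid for it, and they sharpen the variance estimator.

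This theory concerns the exposures that the product design itself creates. In its total effect, a treated pair has a buyer and a seller who are treated in only a fraction of their interactions. That contrast can be far from the effect of a launch. In the strategic market simulated by \citet{tian}, the total effect at treatment fraction $e$ is about $0.5+3e$. This gives $0.8$, $1.1$ and $2.0$ at the three fractions they use, while the launch effect is about $3.5$. The difficulty is combinatorial. A fully treated buyer and a fully untreated seller share a pair, so no assignment contains both. We ask how accurately the launch effect can nevertheless be learned, and with which design.

We first find the minimax rate over all designs and estimators, for any orders of smoothness on the two sides. It is attained by an \emph{override design}. In its simplest form this is a seller experiment in which one small group of buyers is always treated and another is never treated. The design needs no assumption on how a buyer's outcomes depend on that buyer's own treatments. Under Lipschitz spillovers, its mean squared error has order $I^{-2/3}+J^{-1}$ when $I\ge J$. Every product design has worst-case error of order at least $J^{-2/3}$.

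We then solve the Lipschitz problem up to a factor $1+o(1)$, allowing each outcome to depend on the whole assignment matrix. Among designs with fixed totals, the override design has the smallest asymptotic margin of error. The solution says which side should carry the override groups and how large they should be. The key step is a lower bound on the product of bias and variance that holds for every assignment matrix.

We also show that the regression analysis of \citet{tian} extends to the override design and the launch effect. The extension does not require outcomes to depend on treatments only through treated shares.

The launch effect under two-sided randomization has been studied through bias calculations in structural market models \citep{johari,chawla}, and \citet{murthy} ask which side a one-sided experiment should randomize. In the design-based literature, \citet{leung} derives rate-optimal cluster designs for spatial interference, and \citet{delarue} derive minimax estimators under bounded pairwise influence. \citet{kandiros} and \citet{karwa} develop minimax theory for network interference, the former in terms of conflicts between exposures. In our problem every fully treated exposure conflicts with every fully untreated one, so all information comes from approximate exposures.

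Several ingredients are borrowed. With the sides exchanged, our simplest assignment pattern is the opening example of \citet{masoero}, who use it to display different kinds of spillover. Its tuning for the launch effect and its optimality are, to our knowledge, new. Polynomial extrapolation in the treated share was used by \citet{cortez}. The exponent $2s/(2s+1)$ is that of \citet{stone}. Least favorable perturbations and bias-aware intervals follow \citet{donoho} and \citet{armstrong}.

Section~\ref{sec:setup} gives the setup, and Section~\ref{sec:design} defines the design and estimator. Section~\ref{sec:minimax} contains the minimax theorems, Section~\ref{sec:inference} treats inference, and Section~\ref{sec:multi} treats more than two populations. All proofs are in the Supplementary Materials.

\section{Setup and Notation}\label{sec:setup}

Buyers $i\in[I]$ index the rows and sellers $j\in[J]$ index the columns of an assignment matrix $w\in\{0,1\}^{I\times J}$. Its treated shares are
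\[
p_i=\frac1J\sum_jw_{ij},\qquad q_j=\frac1I\sum_iw_{ij},\qquad \bar w=\frac1{IJ}\sum_{i,j}w_{ij}.
\]
A \emph{population} is a fixed collection of potential outcomes $Y_{ij}(w)$. We write $z=\Phi^{-1}(1-\alpha/2)$ for a fixed $\alpha\in(0,1)$. The letters $c,C$ denote positive constants that depend only on the fixed parameters of the conditions in force.

\subsection{Designs and interference}

A \emph{design} is any distribution for the random assignment $W$. An \emph{estimator} is any function of the observed outcomes $Y^{\obs}_{ij}=Y_{ij}(W)$ and of the experimenter's random numbers, including those that generate $W$.

A design has \emph{fixed totals} if its lists of row totals and column totals are nonrandom up to order. This is the analogue of complete randomization. A \emph{product design} sets $W_{ij}=W_i^BW_j^S$, where $I_1=I-I_0$ buyers and $J_1=J-J_0$ sellers are selected by independent complete randomizations. Product designs have fixed totals, and they include one-sided experiments as the cases $I_0=0$ and $J_0=0$.

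\begin{assumption}[Row and column interference]\label{ass:rc}
$Y_{ij}(w)=Y_{ij}(w')$ whenever $w$ and $w'$ agree on row $i$ and on column $j$.
\end{assumption}

Local interference \citep{masoero,tian} is the special case $Y_{ij}(w)=y_{ij}(w_{ij},p_i,q_j)$. Assumption~\ref{ass:rc} also lets it matter which sellers are treated for a buyer, as it does when buyers substitute between sellers.

We measure smoothness by factorial interactions. Let $w^T$ be $w$ with the entries in $T$ flipped. For disjoint sets of entries $T_1,\ldots,T_k$, define
\[
\Delta_{T_1,\ldots,T_k}Y_{ij}(w)=\sum_{G\subseteq[k]}(-1)^{k-|G|}\,Y_{ij}\bigl(w^{\cup_{g\in G}T_g}\bigr).
\]

\begin{condition}[Seller-side smoothness of order $s$]\label{cond:smooth}
Let $s>0$, $L>0$ and $K=\lceil s\rceil$. For all $(i,j)$, all $w$, all $h\in(0,1]$, and all disjoint sets $T_1,\ldots,T_K$ of entries of column $j$ that exclude $(i,j)$ and have size at most $hI$,
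\[
|\Delta_{T_1}Y_{ij}(w)|\le Lh^{\min(s,1)},\qquad |\Delta_{T_1,\ldots,T_K}Y_{ij}(w)|\le Lh^s .
\]
\end{condition}

Buyer-side smoothness of order $r$ is defined in the same way, with row $i$ and sets of size at most $hJ$. Order $0$ means no restriction. For $s=1$, Condition~\ref{cond:smooth} says that changing the treatment of a share $h$ of a seller's other buyers moves an outcome by at most $Lh$. Under local interference, the condition holds whenever $y_{ij}$ has H\"older norm of order $s$ at most $L$ in its last argument.

\subsection{Estimand}

For $a\in\{0,1\}$, let $Y^{(a)}_{ij}$ be the outcome when every entry of $w$ equals $a$. Let $\bar Y^{(a)}_{i\cdot}$, $\bar Y^{(a)}_{\cdot j}$ and $\bar Y^{(a)}$ be its row, column and overall means. The \emph{launch effect} is
\[
\tau=\bar Y^{(1)}-\bar Y^{(0)}.
\]
Under local interference, $\tau$ averages $y_{ij}(1,1,1)-y_{ij}(0,0,0)$. The total effect of a product design instead averages $y_{ij}(1,J_1/J,I_1/I)-y_{ij}(0,0,0)$.

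Let $S^2_{B,a}$ and $S^2_{B,\Delta}$ be the variances over buyers, with divisor $I-1$, of $\bar Y^{(a)}_{i\cdot}$ and $\bar Y^{(1)}_{i\cdot}-\bar Y^{(0)}_{i\cdot}$. Define $S^2_{S,a}$ and $S^2_{S,\Delta}$ from the column means in the same way.

\begin{condition}[Moments]\label{cond:moment}
For a constant $C_4>0$ and $a=0,1$, we have $(IJ)^{-1}\sum_{i,j}\{Y^{(a)}_{ij}-\bar Y^{(a)}\}^4\le C_4$.
\end{condition}

\section{Override Design and its Point Estimator}\label{sec:design}

\subsection{Randomization mechanism and regression estimator}

Fix integers $K\ge1$ and $m\ge2$ with $(K+1)m\le I/2$ and $n=\lfloor J/(2K)\rfloor\ge2$. Draw disjoint buyer groups $\cB_1,\cB_0,\cD_1,\ldots,\cD_{K-1}$ of size $m$ completely at random. Independently, draw disjoint seller groups $\cS_{al}$ of size $n$, for $a\in\{0,1\}$ and $l\in[K]$. The \emph{override design} assigns treatment as follows.
\begin{enumerate}
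\item A buyer in $\cB_a$ receives treatment $a$ with every seller.
\item A seller in $\cS_{al}$ receives treatment $1-a$ with the buyers in
\[
F_{al}=\cB_{1-a}\cup\cD_1\cup\cdots\cup\cD_{l-1},
\]
and treatment $a$ with all other buyers.
\end{enumerate}
The two rules are compatible. Entries that neither rule covers are set to $0$. The design has fixed totals. For $K=1$ the assignment is
\[
\begin{array}{l|cc}
 & \cS_{11} & \cS_{01}\\ \hline
\cB_1 & \boxed{1} & 1\\
\cB_0 & 0 & \boxed{0}\\
\text{other buyers} & 1 & 0
\end{array}
\]
A pair in a boxed cell has exactly the row that it would have under launch, or under no launch. Its column is wrong only in a share $h=m/I$ of the entries.

Let $\widehat Y(a,l)$ be the mean observed outcome in $\cB_a\times\cS_{al}$, and define
\begin{equation}\label{eq:est}
\widehat\tau=\sum_{l=1}^K\lambda_l\{\widehat Y(1,l)-\widehat Y(0,l)\},\qquad \lambda_l=(-1)^{l-1}\binom Kl .
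\end{equation}
The weights sum to one and extrapolate from wrong shares $h,2h,\ldots,Kh$ to zero. The estimator is a contrast of the coefficients in the saturated regression of $Y^{\obs}_{ij}$ on buyer group by seller group. For $K=1$ it is the difference between the two boxed cells.

\subsection{First-order approximation}

Let $\widetilde\tau$ be the infeasible version of \eqref{eq:est} that uses $Y^{(a)}_{ij}$ in the cells $\cB_a\times\cS_{al}$. It is unbiased for $\tau$. Put $\rho=m^{-1}+J^{-1}$. The first-order variance of $\widetilde\tau$ is
\begin{equation}\label{eq:var}
\sigma_\tau^2=V-\frac{S^2_{B,\Delta}}I-\frac{S^2_{S,\Delta}}J,\qquad
V=\frac{S^2_{B,1}+S^2_{B,0}}m+\Bigl(\sum_l\lambda_l^2\Bigr)\frac{S^2_{S,1}+S^2_{S,0}}n .
\end{equation}

\begin{prop}\label{prop:approx}
Suppose Assumption~\ref{ass:rc} and Condition~\ref{cond:smooth} hold, and use the override design with $K=\lceil s\rceil$. Then
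\[
\widehat\tau=\widetilde\tau+b+R,\qquad |b|\le2Lh^s,\qquad \E R^2\le Ch^2\rho,
\]
where $b$ may be random. If Condition~\ref{cond:moment} also holds, then $\E(\widehat\tau-\tau)^2\le C(h^{2s}+\rho)$.
\end{prop}

No buyer-side smoothness is needed. The bias depends only on the share of buyers in the override groups, so all sellers can be used to reduce variance.

\section{Minimax Optimality}\label{sec:minimax}

\subsection{The optimal rate over all designs}

Let $\mathcal Y(r,s)$ be the class of populations that satisfy Assumption~\ref{ass:rc} and Condition~\ref{cond:moment}, with buyer-side smoothness of order $r$ and seller-side smoothness of order $s$. Define
\[
\mathcal R_{I,J}=\frac1I+\frac1J+\min\bigl\{I^{-2s/(2s+1)},\,J^{-2r/(2r+1)}\bigr\}.
\]

\begin{theorem}[Minimax rate]\label{thm:rate}
Fix $r,s\ge0$, not both zero. Whenever $\min(I,J)$ is large enough,
\[
c\,\mathcal R_{I,J}\le\inf_{\mathrm{design},\,\widehat\tau}\ \sup_{\mathcal Y(r,s)}\E(\widehat\tau-\tau)^2\le C\,\mathcal R_{I,J},
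\]
where the infimum is over all designs and all estimators. The upper bound is attained by the override design with $K=\lceil s\rceil$ and $m=\lceil I^{2s/(2s+1)}\rceil$, or by its counterpart with the sides exchanged. The lower bound holds even under local interference, and also when $r=s=0$.
\end{theorem}

Take $r=s$ and $I\ge J$. The rate is then $J^{-1}+I^{-2s/(2s+1)}$, so the nonparametric term depends on the \emph{larger} population. When $I\asymp J$, no design attains the parametric rate for any finite $s$. When $I\gtrsim J^{1+1/(2s)}$, the override design attains the parametric rate $J^{-1}$. The case $r=s=0$ shows that local interference alone allows no uniformly consistent estimator.

The lower bound rests on a quantitative form of the conflict between rows and columns. An assignment cannot have both many nearly treated buyers and many nearly untreated sellers. Whichever group is scarce can hide a change in $\tau$.

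\begin{prop}[Limit of the product design]\label{prop:product}
Fix $r,s\ge0$. Every product design and every estimator satisfy
\[
\sup_{\mathcal Y(r,s)}\E(\widehat\tau-\tau)^2\ge c\min(I,J)^{-2/3}.
\]
This holds even under local interference with $y_{ij}$ affine in the two shares.
\end{prop}

Hence no choice of treatment fractions and no new estimator can make the product design rate-optimal when $r=s=1$ and $I/J\to\infty$, or when $r=s>1$.

\subsection{The exact minimax margin of error}

We now drop Assumption~\ref{ass:rc} and allow spillovers through the whole market. Fix positive constants $L_B,L_S,\sigma_B,\sigma_S$ and $C_4\ge3(\sigma_B^2+\sigma_S^2)^2$. Let $L_M\ge0$, which may vary with $I$ and $J$.

\begin{condition}[Three spillover channels]\label{cond:lip}
For $a=0,1$, we have $S_{B,a}\le\sigma_B$ and $S_{S,a}\le\sigma_S$. Whenever $w_{ij}=w'_{ij}$,
\[
|Y_{ij}(w)-Y_{ij}(w')|\le\frac{L_B}J\sum_{j'}|w_{ij'}-w'_{ij'}|+\frac{L_S}I\sum_{i'}|w_{i'j}-w'_{i'j}|+\frac{L_M}{IJ}\sum_{i',j'}|w_{i'j'}-w'_{i'j'}| .
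\]
\end{condition}

The three terms bound spillovers through the buyer, the seller and the market. Let $\mathcal L$ be the class of populations satisfying Conditions~\ref{cond:moment} and~\ref{cond:lip}. The \emph{margin of error} of a design and estimator is the infimum of all $t$ such that
\[
\p(\widehat\tau-\tau>t)\le\alpha/2\quad\text{and}\quad\p(\tau-\widehat\tau>t)\le\alpha/2
\]
for every population in $\mathcal L$. It is the half-width needed for an equal-tailed interval around $\widehat\tau$. Put
\[
\kappa_B=L_S\sigma_B^2/I,\qquad \kappa_S=L_B\sigma_S^2/J,
\]
and name the sides so that $\kappa_B\le\kappa_S$. Define
\begin{equation}\label{eq:chi}
\chi=\min_{h>0}\Bigl\{2L_Sh+z\Bigl(\frac{2\sigma_B^2}{hI}+\frac{4\sigma_S^2}J\Bigr)^{1/2}\Bigr\},\qquad
\chi_{\mathrm{prod}}=3\Bigl\{\frac z2\bigl(\sqrt{\kappa_B}+\sqrt{\kappa_S}\bigr)\Bigr\}^{2/3},
\end{equation}
and let $h^\star$ attain the minimum.

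\begin{theorem}[Exact minimax design]\label{thm:exact}
As $I,J\to\infty$ at arbitrary relative rates, the following hold.
\begin{enumerate}
\item[(i)] Every design with fixed totals and every estimator have margin of error at least $L_M+\{1-o(1)\}\chi$.
\item[(ii)] The override design with $K=1$ and $m=\lceil h^\star I\rceil$, together with \eqref{eq:est}, has margin of error at most $L_M+\{1+o(1)\}\chi$.
\item[(iii)] Every product design and every estimator have margin of error at least $L_M+\{1-o(1)\}\chi_{\mathrm{prod}}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:exact} separates the three channels. Market-wide spillovers add $L_M$ to the margin, and no design with fixed totals reduces this term. The optimal design removes buyer-side spillovers completely, so $L_B$ affects only the choice of side. Seller-side spillovers are traded against variance. Designs with many graded exposure levels, and nonlinear estimators, give no first-order gain.

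If $I/J^{3/2}\to0$, then $\chi\sim3(z^2\kappa_B)^{1/3}$. If $I/J^{3/2}\to\infty$, then $\chi\sim2z\sigma_S/\sqrt J$. In all cases
\[
\chi/\chi_{\mathrm{prod}}\le\bigl\{2/\bigl(1+\sqrt{\kappa_S/\kappa_B}\bigr)\bigr\}^{2/3}+o(1),
\]
so a product design can match the override design only when $\kappa_B\sim\kappa_S$.

For an illustration, take $I=10^7$, $J=10^4$, $\alpha=0.05$, $L_M=0$ and $L_B=L_S=\sigma_B=\sigma_S=1$. Formula \eqref{eq:chi} gives $\chi\approx0.048$, with about $0.2\%$ of buyers in each override group, and $\chi_{\mathrm{prod}}\approx0.140$. A seller experiment with no interference would have $2z\sigma_S/\sqrt J\approx0.039$.

\begin{remark}[Scope of the exact constant]
Theorem~\ref{thm:rate} covers all designs and all orders of smoothness. The exact constant in Theorem~\ref{thm:exact} is for Lipschitz spillovers, fixed totals and the margin of error. We do not determine the constant for random totals or for squared error.
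\end{remark}

\section{Variance Estimator and Inference}\label{sec:inference}

Write $\widehat\tau=\sum_{i,j}c_{ij}Y^{\obs}_{ij}$, where $c_{ij}=(2a-1)\lambda_l/(mn)$ on $\cB_a\times\cS_{al}$ and $c_{ij}=0$ elsewhere. Let $\widehat u_{ij}$ be the residuals of the saturated regression. The two-way cluster-robust variance \citep{cameron} of this contrast is
\[
\widehat V=\sum_i\Bigl(\sum_jc_{ij}\widehat u_{ij}\Bigr)^2+\sum_j\Bigl(\sum_ic_{ij}\widehat u_{ij}\Bigr)^2-\sum_{i,j}c_{ij}^2\widehat u_{ij}^2 .
\]

\begin{theorem}\label{thm:inference}
Suppose Assumption~\ref{ass:rc} and Conditions~\ref{cond:smooth} and~\ref{cond:moment} hold, and use the override design with $K=\lceil s\rceil$. Let $m,J\to\infty$ with $h\to0$ and $\liminf\sigma_\tau^2/\rho>0$.
\begin{enumerate}
\item[(i)] $\widehat V/V\to1$ in probability, and $V\ge\sigma_\tau^2$.
\item[(ii)] The interval $\widehat\tau\pm(2Lh^s+z\widehat V^{1/2})$ covers $\tau$ with probability at least $1-\alpha-o(1)$.
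\item[(iii)] If $h^{2s}=o(\rho)$, then $(\widehat\tau-\tau)/\sigma_\tau\Rightarrow N(0,1)$, and the ordinary interval $\widehat\tau\pm z\widehat V^{1/2}$ has the same guarantee.
\end{enumerate}
\end{theorem}

Part (ii) allows the rate-optimal $m$ and requires a bound $L$. Part (iii) uses smaller groups and requires none. In an unbalanced market, smaller groups cost nothing to first order.

\begin{corollary}[No first-order cost of interference]\label{cor:free}
Under the conditions of Theorem~\ref{thm:inference} with $s=K=1$, suppose $m/J\to\infty$ and $m\sqrt J/I\to0$. Such $m$ exist whenever $I/J^{3/2}\to\infty$. Then part (iii) applies, and
\[
\widehat\tau=\frac1n\sum_{j\in\cS_{11}}\bar Y^{(1)}_{\cdot j}-\frac1n\sum_{j\in\cS_{01}}\bar Y^{(0)}_{\cdot j}+o_{\p}(J^{-1/2}).
\]
\end{corollary}

The right-hand side is the difference in means of an ideal seller experiment, in which each seller reveals its mean outcome under launch or under no launch.

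\begin{remark}[Dependence on identities]
The product design has no analogue of Theorem~\ref{thm:inference} under Assumption~\ref{ass:rc}. Let $Y_{ij}(w)=J^{-1}\sum_{j'}\epsilon_{j'}w_{ij'}$, with fixed signs $\epsilon_{j'}$ summing to zero, and select half of each side. The estimated total effect then fluctuates at order $J^{-1/2}$, but every residual is zero. The override design avoids this because the rows it analyzes are constant.
\end{remark}

\section{More than Two Populations}\label{sec:multi}

Suppose outcomes are indexed by tuples $\mathbf i=(i_1,\ldots,i_d)$ from $d\ge2$ populations of sizes $N_1\ge\cdots\ge N_d$. Slice $k$ of $\mathbf i$ consists of the tuples that share $i_k$. Let $\mathcal Y_d$ be the class of populations that satisfy the analogue of Condition~\ref{cond:moment} and
\[
|Y_{\mathbf i}(w)-Y_{\mathbf i}(w')|\le L\sum_{k=1}^d\{\text{share of slice $k$ of $\mathbf i$ on which $w\ne w'$}\}
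\]
whenever $w_{\mathbf i}=w'_{\mathbf i}$.

\begin{prop}\label{prop:multi}
For fixed $d$ and large $N_d$, the minimax mean squared error of the launch effect over $\mathcal Y_d$, among all designs and estimators, has order $N_d^{-1}+N_{d-1}^{-2/3}$.
\end{prop}

The optimal design splits the smallest population in half and places override groups in all the others. With $T\le\min(I,J)$ time periods as a third population, the period slice carries market-wide spillovers. The other two slices carry a buyer's or seller's response to its own history. A switchback experiment with buyer and seller override groups then has mean squared error $O\{T^{-1}+\min(I,J)^{-2/3}\}$. Only the upper bound is claimed for this interpretation, because the lower bound does not impose non-anticipation.

\begin{thebibliography}{99}\small
\bibitem[Armstrong and Koles\'ar(2018)]{armstrong} Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683.
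\bibitem[Bajari et al.(2023)]{bajari} Bajari, P., Burdick, B., Imbens, G. W., Masoero, L., McQueen, J., Richardson, T. S. and Rosen, I. M. (2023). Experimental design in marketplaces. \emph{Statist. Sci.} 38, 458--476.
\bibitem[Blake and Coey(2014)]{blake} Blake, T. and Coey, D. (2014). Why marketplace experimentation is harder than it seems: the role of test-control interference. \emph{ACM Conference on Economics and Computation}.
\bibitem[Bolthausen(1984)]{bolthausen} Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66, 379--386.
\bibitem[Cameron et al.(2011)]{cameron} Cameron, A. C., Gelbach, J. B. and Miller, D. L. (2011). Robust inference with multiway clustering. \emph{J. Bus. Econom. Statist.} 29, 238--249.
\bibitem[Chawla and Syrgkanis(2026)]{chawla} Chawla, S. and Syrgkanis, V. (2026). The double diagonal estimator: reducing bias in two-sided marketplace experiments. arXiv:2610.41294.
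\bibitem[Cornfield and Tukey(1956)]{cornfield} Cornfield, J. and Tukey, J. W. (1956). Average values of mean squares in factorials. \emph{Ann. Math. Statist.} 27, 907--949.
\bibitem[Cortez et al.(2022)]{cortez} Cortez, M., Eichhorn, M. and Yu, C. L. (2022). Staggered rollout designs enable causal inference under interference without network knowledge. \emph{Advances in Neural Information Processing Systems} 35.
\bibitem[Delarue and Lobel(2026)]{delarue} Delarue, A. and Lobel, I. (2026). Minimax-optimal static estimators under interference. arXiv:2611.02048.
\bibitem[Donoho(1994)]{donoho} Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 238--270.
\bibitem[Johari et al.(2022)]{johari} Johari, R., Li, H., Liskovich, I. and Weintraub, G. Y. (2022). Experimental design in two-sided platforms: an analysis of bias. \emph{Management Sci.} 68, 7069--7089.
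\bibitem[Johari and Murthy(2026)]{murthy} Johari, R. and Murthy, A. (2026). One-sided randomization in two-sided platform experiments: which side should be randomized? arXiv:2611.16406.
\bibitem[Kandiros et al.(2026)]{kandiros} Kandiros, V., Harshaw, C. and S\"avje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.
\bibitem[Karwa and Airoldi(2026)]{karwa} Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.
\bibitem[Leung(2022)]{leung} Leung, M. P. (2022). Rate-optimal cluster-randomized designs for spatial interference. \emph{Ann. Statist.} 50, 3064--3087.
\bibitem[Li and Ding(2017)]{liding} Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112, 1759--1769.
\bibitem[Liu et al.(2025)]{liu} Liu, J., Shaikh, A. M. and Toulis, P. (2025). Randomization inference in two-sided market experiments. arXiv:2504.06215.
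\bibitem[Masoero et al.(2026)]{masoero} Masoero, L., Vijaykumar, S., Richardson, T. S., McQueen, J., Rosen, I., Burdick, B., Bajari, P. and Imbens, G. (2026). Multiple randomization designs: estimation and inference with interference. arXiv:2112.13495.
\bibitem[Ryser(1957)]{ryser} Ryser, H. J. (1957). Combinatorial properties of matrices of zeros and ones. \emph{Canad. J. Math.} 9, 371--377.
\bibitem[Stone(1980)]{stone} Stone, C. J. (1980). Optimal rates of convergence for nonparametric estimators. \emph{Ann. Statist.} 8, 1348--1360.
\bibitem[Sudijono et al.(2026)]{sudijono} Sudijono, T., Lei, L., Masoero, L., Vijaykumar, S., Imbens, G. and McQueen, J. (2026). Regression adjustments for double randomization in two-sided marketplaces. arXiv:2603.19480.
\bibitem[Tian et al.(2026)]{tian} Tian, P., Liu, J., Shi, L. and Ding, P. (2026). Causal inference in two-sided randomization designs: factorial regression, two-way clustering, and covariate adjustment. arXiv:2609.22761.
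\end{thebibliography}

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\Large Supplementary Materials\end{center}

Section~\ref{app:sampling} collects sampling results. Section~\ref{app:upper} analyzes the override design. Section~\ref{app:lower} proves the lower bounds, and Section~\ref{app:multi} treats several populations. We write $\|\cdot\|$ for the Euclidean norm.

\section{Supporting sampling results}\label{app:sampling}

We repeatedly use the fact that the mean of a simple random sample has variance at most the population mean squared deviation divided by the sample size. Lemma~\ref{lem:sample} is the two-way version; see \citet{cornfield} and \citet{tian}.

\begin{lemma}\label{lem:sample}
Let $(x_{ij})$ be a fixed array with mean $\bar x$ and mean squared deviation $v$. Let $\cB$ and $\cS$ be independent simple random samples of $m$ rows and $n$ columns, and let $\widehat x$ be the mean over $\cB\times\cS$. Then
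\[
\widehat x-\bar x=\frac1m\sum_{i\in\cB}(\bar x_{i\cdot}-\bar x)+\frac1n\sum_{j\in\cS}(\bar x_{\cdot j}-\bar x)+R.
\]
The three terms have mean zero and second moments at most $v/m$, $v/n$ and $v/(mn)$.
\end{lemma}

\begin{proof}
The first two bounds follow from the sampling fact and Jensen's inequality. The term $R$ is the sample mean of the doubly centered array $\widetilde x$, whose mean square is at most $v$. Given $\cS$, the row values $n^{-1}\sum_{j\in\cS}\widetilde x_{ij}$ average to zero. Hence $\E(R\mid\cS)=0$, and $\E(R^2\mid\cS)$ is at most their mean square divided by $m$. That mean square has expectation at most $v/n$, because each row of $\widetilde x$ sums to zero.
\end{proof}

\begin{lemma}\label{lem:oracle}
Under Condition~\ref{cond:moment} and the override design, $\widetilde\tau-\tau=T_B+T_S+R_{BS}$, where
\[
T_B=\sum_a\frac{2a-1}m\sum_{i\in\cB_a}\{\bar Y^{(a)}_{i\cdot}-\bar Y^{(a)}\},\qquad
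T_S=\sum_{a,l}\frac{(2a-1)\lambda_l}n\sum_{j\in\cS_{al}}\{\bar Y^{(a)}_{\cdot j}-\bar Y^{(a)}\},
\]
$\E R_{BS}^2\le C/(mJ)$, and $\var(T_B+T_S)=\sigma_\tau^2\le V\le C\rho$. If $m,J\to\infty$ and $\sigma_\tau^2/\rho\to v\ge0$, then $(\widetilde\tau-\tau)/\sqrt\rho\Rightarrow N(0,v)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sample} to each cell and use $\sum_l\lambda_l=1$. The terms $T_B$ and $T_S$ are independent, and each is a contrast in a completely randomized experiment. In such an experiment on $N$ units, with arm sizes $n_g$ and potential outcomes $x(g)$, a contrast $\sum_gc_g\widehat x(g)$ of arm means has variance
\[
\sum_gc_g^2S^2_{x(g)}/n_g-S^2_{\sum_gc_gx(g)}/N
\]
\citep[Theorem~3]{liding}. This gives \eqref{eq:var}.

For the limit we use the theorem of \citet{bolthausen}. Let $\pi$ be a uniform permutation of $[N]$, and let $T=\sum_ix_{i\pi(i)}$ have positive variance. Then the Kolmogorov distance between the standardized $T$ and $N(0,1)$ is at most $C\var(T)^{-3/2}N^{-1}\sum_{i,k}|\widetilde x_{ik}|^3$, where $\widetilde x$ is the doubly centered array.

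Double centering multiplies the $\ell_3$ norm by at most $4$. By Condition~\ref{cond:moment}, $N^{-1}\sum|\widetilde x_{ik}|^3$ is therefore $O(m^{-2})$ for $T_B$ and $O(J^{-2})$ for $T_S$. Both are $o(\rho^{3/2})$. Pass to any subsequence on which $\var(T_B)/\rho$ and $\var(T_S)/\rho$ converge. A term with a positive limit is asymptotically normal, and a term with limit zero is negligible. Independence and $\E R_{BS}^2=o(\rho)$ complete the proof.
\end{proof}

\section{Proofs for the override design}\label{app:upper}

\subsection{Proof of Proposition~\ref{prop:approx}}

Fix $a$. For $F\subseteq[I]$ and $i\notin F$, let $\delta_{ij}(F)$ be the change in $Y_{ij}$ when the constant matrix $a$ is flipped on $F\times\{j\}$. For $(i,j)\in\cB_a\times\cS_{al}$, row $i$ of $W$ is constant, and column $j$ differs from $a$ exactly on $F_{al}$. Assumption~\ref{ass:rc} and Condition~\ref{cond:smooth} give
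\begin{equation}\label{eq:delta}
Y^{\obs}_{ij}-Y^{(a)}_{ij}=\delta_{ij}(F_{al}),\qquad |\delta_{ij}(F_{al})|\le L(lh)^{\min(s,1)}.
\end{equation}
If $s\le1$, take $b=\widehat\tau-\widetilde\tau$ and $R=0$.

Now let $s>1$. We have $\widehat\tau-\widetilde\tau=Q_1-Q_0$, where
\[
Q_a=\sum_l\frac{\lambda_l}{mn}\sum_{i\in\cB_a}\sum_{j\in\cS_{al}}\delta_{ij}(F_{al}).
\]
Write $(T_1,\ldots,T_K)=(\cB_{1-a},\cD_1,\ldots,\cD_{K-1})$ and $U=[I]\setminus F_{aK}$. Given these blocks, $\cB_a$ is a simple random sample from $U$, and each $\cS_{al}$ is a simple random sample from $[J]$ independent of $\cB_a$. The conditional mean of $Q_a$ is thus
\[
\psi=\frac1{|U|J}\sum_{i\in U}\sum_j\sum_l\lambda_l\delta_{ij}(F_{al}).
\]
Lemma~\ref{lem:sample} and the bound in \eqref{eq:delta}, which holds for every $i\in U$ and every $j$, give $\E(Q_a-\psi)^2\le Ch^2\rho$.

\paragraph{Mean of $\psi$.} Given $i\in U$, the blocks are exchangeable. Every union of $l$ blocks therefore has the law of $F_{al}$. Regard the blocks as sets of entries of column $j$, and evaluate their interaction at the constant matrix $a$. Then
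\[
\E(\Delta_{T_1,\ldots,T_K}Y_{ij}\mid i\in U)=\sum_{l=1}^K(-1)^{K-l}\binom Kl\E\{\delta_{ij}(F_{al})\mid i\in U\}.
\]
The right-hand side equals $(-1)^{K-1}\E\{\sum_l\lambda_l\delta_{ij}(F_{al})\mid i\in U\}$. The left-hand side is at most $Lh^s$ in absolute value. Since $\p(i\in U)=|U|/I$, averaging over $(i,j)$ gives $|\E\psi|\le Lh^s$.

\paragraph{Variance of $\psi$.} Exchange the labels of two buyers. At most one member of $U$ is replaced, which changes $\psi$ by at most $C/I$ because $|U|\ge I/2$. For every other member of $U$, each set $F_{al}$ changes in at most two elements, so $\delta_{ij}(F_{al})$ changes by at most $2L/I$. Thus an exchange changes $\psi$ by at most $C/I$.

Reveal the $Km$ members of the blocks one at a time. The conditional laws given two different values of the next member are mapped to each other by exchanging those labels. Each increment of the Doob martingale of $\psi$ is therefore at most $C/I$, and $\var(\psi)\le Cm/I^2=Ch^2/m$.

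Take $b=\E(Q_1-Q_0)$ and $R=Q_1-Q_0-b$. The risk bound follows from Lemma~\ref{lem:oracle}. \qed

\subsection{Proof of Theorem~\ref{thm:exact}(ii)}

Taking $h=I^{-1/3}$ in \eqref{eq:chi} shows that $\chi\to0$. Hence $h^\star\to0$, $h^\star I\to\infty$ and $m\sim h^\star I$.

Let $\bar W$ be the overall treated share. Condition~\ref{cond:lip} gives
\[
|Y^{\obs}_{ij}-Y^{(1)}_{ij}|\le L_Sm/I+L_M(1-\bar W)\ \text{ on }\cB_1\times\cS_{11},
\]
\[
|Y^{\obs}_{ij}-Y^{(0)}_{ij}|\le L_Sm/I+L_M\bar W\ \text{ on }\cB_0\times\cS_{01}.
\]
Thus $|\widehat\tau-\widetilde\tau|\le L_M+2L_Sm/I$.

On $\mathcal L$ we have $\sigma_\tau^2\le\bar V:=2\sigma_B^2/m+2\sigma_S^2/n$, and $\bar V\asymp\rho$. Fix $\epsilon>0$. Applying Lemma~\ref{lem:oracle} along subsequences of arbitrary populations in $\mathcal L$ gives, for either sign,
\[
\limsup\ \sup_{\mathcal L}\ \p\{\pm(\widetilde\tau-\tau)>(1+\epsilon)z\bar V^{1/2}\}\le\Phi\{-(1+\epsilon)z\}<\alpha/2 .
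\]
The margin of error is eventually at most $L_M+2L_Sm/I+(1+\epsilon)z\bar V^{1/2}$. Finally, $2L_Sm/I+z\bar V^{1/2}\sim\chi$, and $\epsilon$ is arbitrary. \qed

\subsection{Proofs of Theorem~\ref{thm:inference} and Corollary~\ref{cor:free}}

For $i\in\cB_a$, put $x_i=\sum_l\lambda_ln^{-1}\sum_{j\in\cS_{al}}Y^{\obs}_{ij}$, and let $\bar x_a$ be its mean over $\cB_a$. Then $\sum_jc_{ij}\widehat u_{ij}=(2a-1)(x_i-\bar x_a)/m$. By \eqref{eq:delta} and sampling over sellers,
\[
\E\Bigl[\frac1m\sum_{i\in\cB_a}\{x_i-\bar Y^{(a)}_{i\cdot}\}^2\Bigr]\le C\{n^{-1}+h^{2\min(s,1)}\}\to0 .
\]
By Condition~\ref{cond:moment} and Chebyshev's inequality, the sample variance of $\bar Y^{(a)}_{i\cdot}$ over $\cB_a$ is $S^2_{B,a}+o_{\p}(1)$. The triangle inequality for standard deviations gives the same expansion for the $x_i$. The first sum in $\widehat V$ is therefore $\{S^2_{B,1}+S^2_{B,0}+o_{\p}(1)\}/m$.

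For $j\in\cS_{al}$, put $x'_j=m^{-1}\sum_{i\in\cB_a}Y^{\obs}_{ij}$, with mean $\bar x'_{al}$ over $\cS_{al}$. Then $\sum_ic_{ij}\widehat u_{ij}=(2a-1)\lambda_l(x'_j-\bar x'_{al})/n$. The same argument, with sampling over buyers, shows that the second sum is $\sum_{a,l}\lambda_l^2\{S^2_{S,a}+o_{\p}(1)\}/n$.

Within each analyzed cell, the mean squared residual is at most the mean of $\{Y^{\obs}_{ij}-\bar Y^{(a)}\}^2$, which is $O_{\p}(1)$. The third sum is thus $O_{\p}\{(mn)^{-1}\}=o_{\p}(\rho)$. Since $V\ge\sigma_\tau^2\ge c\rho$, part (i) follows.

Lemma~\ref{lem:oracle} gives $(\widetilde\tau-\tau)/\sigma_\tau\Rightarrow N(0,1)$. Proposition~\ref{prop:approx} gives $|\widehat\tau-\widetilde\tau|\le2Lh^s+o_{\p}(\sigma_\tau)$. Together with part (i), these prove parts (ii) and (iii).

In Corollary~\ref{cor:free}, $\rho\sim J^{-1}$ and $h=o(J^{-1/2})$. The terms $\widehat\tau-\widetilde\tau$, $T_B$ and $R_{BS}$ are all $o_{\p}(J^{-1/2})$. What remains is $\tau+T_S$, which is the displayed difference in means. \qed

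\section{Proofs of the lower bounds}\label{app:lower}

\subsection{The conflict between rows and columns}

Part (i) of Lemma~\ref{lem:conflict} is the counting argument behind the Gale--Ryser conditions \citep{ryser}. Part (ii) is a weighted form, which gives the exact constant. Its first factor is the worst-case bias of a pair of row and column weights, and its second factor controls their variance.

\begin{lemma}\label{lem:conflict}
Let $w\in[0,1]^{I\times J}$ have row means $p_i$ and column means $q_j$.
\begin{enumerate}
\item[(i)] For $h_B,h_S\ge0$, let $M_B=\#\{i:p_i\ge1-h_B\}$ and $M_S=\#\{j:q_j\le h_S\}$. Then $M_B\le2h_SI$ or $M_S\le2h_BJ$.
\item[(ii)] For all probability vectors $u\in\mathbb R^I$ and $v\in\mathbb R^J$,
\[
\Bigl\{L_B\sum_iu_i(1-p_i)+L_S\sum_jv_jq_j\Bigr\}\Bigl(\frac{I\|u\|^2}{L_S}+\frac{J\|v\|^2}{L_B}\Bigr)\ge1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sum $1=(1-w_{ij})+w_{ij}$ over the counted rows and columns. This gives $M_BM_S\le M_Bh_BJ+M_Sh_SI$. If both claimed bounds failed, each term on the right would be less than $M_BM_S/2$.

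(ii) Put $t_{ij}=L_Bu_i(1-w_{ij})/J+L_Sv_jw_{ij}/I$. The first factor equals $\sum_{i,j}t_{ij}$. When $u_iv_j>0$, we have $t_{ij}\ge\min(L_Bu_i/J,L_Sv_j/I)>0$, so
\[
\frac{u_i^2v_j^2}{t_{ij}}\le\frac{Ju_iv_j^2}{L_B}+\frac{Iu_i^2v_j}{L_S}.
\]
The right-hand side sums to the second factor. Apply the Cauchy--Schwarz inequality to $\sum_{i,j}u_iv_j=1$.
\end{proof}

\subsection{Reduction to testing}

Fix a design. Consider responses of the form
\begin{equation}\label{eq:f}
f_{ij}(w)=f_B(p_i)+f_S(q_j)+\zeta_{ij}(w),\qquad \zeta_{ij}(W)=0\ \text{almost surely},
\end{equation}
whose values at the two constant matrices do not depend on $(i,j)$. Let $\theta>0$ be the launch effect of $f$. Draw independent $\xi_i\sim N(0,\nu_B^2)$ and $\eta_j\sim N(0,\nu_S^2)$, independently of the design, and set
\[
Y^\pm_{ij}(w)=\xi_i+\eta_j\pm f_{ij}(w).
\]
These populations have launch effects $\pm\theta$. For both of them, $Y^{(a)}_{ij}-\bar Y^{(a)}=\xi_i-\bar\xi+\eta_j-\bar\eta$. Let $\p_\pm$ average over the population and the design, and put
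\[
D(w)^2=\nu_B^{-2}\sum_if_B(p_i)^2+\nu_S^{-2}\sum_jf_S(q_j)^2 .
\]

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item[(i)] Every estimator satisfies $\p_+(\widehat\tau\le0)+\p_-(\widehat\tau\ge0)\ge2\E\,\Phi\{-D(W)\}$.
\item[(ii)] Take $\nu_B=\nu_S=\nu=(C_4/120)^{1/4}$. Suppose $f$ satisfies Assumption~\ref{ass:rc} and the smoothness conditions of $\mathcal Y(r,s)$, and $\p\{D(W)\le1/4\}\ge1/2$. Then every estimator has mean squared error at least $\theta^2/10$ for some population of the form $Y^\pm$ in $\mathcal Y(r,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition on the experimenter's random numbers, and hence on $W$. Under both signs, the data are the same function of the vector with coordinates $\xi_i\pm f_B(p_i)$ and $\eta_j\pm f_S(q_j)$. The two laws of this vector are Gaussian, with equal covariances and Mahalanobis distance $2D(W)$. By the Neyman--Pearson lemma, the error probabilities of any test sum to at least $2\Phi\{-D(W)\}$.

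(ii) The bound in (i) is at least $\Phi(-1/4)>0.4$. For one sign, therefore, $\p_\pm(|\widehat\tau-\tau|\ge\theta)\ge0.2$. The fourth moment in Condition~\ref{cond:moment} has expectation at most $12\nu^4=C_4/10$, so that condition fails with probability at most $0.1$. Hence some fixed $(\xi,\eta)$ satisfies it and has $\p(|\widehat\tau-\tau|\ge\theta)\ge0.1$ over the design.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

If $s>0$, Proposition~\ref{prop:approx} with the stated $m$ gives risk at most $C\{I^{-2s/(2s+1)}+J^{-1}\}$. If $r>0$, exchanging the sides gives $C\{J^{-2r/(2r+1)}+I^{-1}\}$. The better of the available bounds is at most $C\mathcal R_{I,J}$.

For the lower bound, fix a design. We apply Lemma~\ref{lem:test}(ii) with $\zeta=0$ and a small constant $c$. Taking $f_B=0$ and $f_S(q)=cJ^{-1/2}q$ gives $D\le c/\nu$ and a lower bound of order $J^{-1}$. The bound of order $I^{-1}$ is symmetric.

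For the remaining term, put
\[
\epsilon=\min\{I^{-s/(2s+1)},J^{-r/(2r+1)}\},\qquad h_B=\epsilon^{1/r},\qquad h_S=\epsilon^{1/s},
\]
with $h_B=0$ if $r=0$ and $h_S=0$ if $s=0$. Then $\epsilon^2h_SI\le1$ and $\epsilon^2h_BJ\le1$. By Lemma~\ref{lem:conflict}(i), every assignment has $\epsilon^2M_B\le2$ or $\epsilon^2M_S\le2$. One of these two events has probability at least $1/2$.

Suppose it is the first. Fix an infinitely differentiable $\varphi$ supported on $[-1,1]$, with $0\le\varphi\le\varphi(0)=1$. Set $f_S=0$ and
\[
f_B(p)=c\epsilon\,\varphi\{(1-p)/h_B\}\ \text{ if }r>0,\qquad f_B(p)=c\epsilon\,\mathbf 1\{p=1\}\ \text{ if }r=0 .
\]
The launch effect is $\theta=c\epsilon$. On the chosen event, $D^2\le c^2\epsilon^2M_B/\nu^2\le2c^2/\nu^2$.

It remains to check smoothness. The response does not depend on the other entries of column $j$. If $r>0$, a mixed difference of $f_B$ of order $\lceil r\rceil$ with steps at most $h$ is bounded by
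\[
Cc\epsilon\min\{1,(h/h_B)^{\lceil r\rceil}\}\le Cc\epsilon(h/h_B)^r=Cch^r .
\]
Likewise, a first difference is at most $Cc\epsilon(h/h_B)^{\min(r,1)}\le Cch^{\min(r,1)}$, since $h_B\le1$. For small $c$, Lemma~\ref{lem:test}(ii) gives risk at least $c^2\epsilon^2/10$.

For the second event, use $f_B=0$ and $f_S(q)=-c\epsilon\varphi(q/h_S)$, or $f_S(q)=-c\epsilon\mathbf 1\{q=0\}$ if $s=0$. The argument is the same. The largest of the three lower bounds is at least a constant times $\mathcal R_{I,J}$. All the responses used satisfy local interference. \qed

\subsection{Proof of Proposition~\ref{prop:product}}

Under a product design, $W_{ij}=1$ implies $p_i=J_1/J$, and $q_j=I_1/I$ for all but at most $J_0$ sellers. In \eqref{eq:f}, take
\[
f_B=0,\qquad f_S(q)=c(J_0+1)^{-1/2}(q-I_1/I),\qquad \zeta_{ij}(w)=c\,w_{ij}(p_i-J_1/J).
\]
Then $\zeta_{ij}(W)=0$ and $D\le c/\nu$. Given $w_{ij}$, the response is affine in the shares, with slopes at most $c$. It therefore satisfies every order of smoothness when $c\le L$. Its launch effect is
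\[
\theta=c(J_0+1)^{-1/2}+cJ_0/J\ge cJ^{-1/3}/\sqrt2,
\]
as one sees by considering $J_0\ge J^{2/3}$ and $J_0<J^{2/3}$ separately. Apply Lemma~\ref{lem:test}(ii), and then exchange the sides. \qed

\subsection{Proof of Theorem~\ref{thm:exact}(i) and (iii)}

Lemma~\ref{lem:least} constructs a least favorable response for an arbitrary assignment.

\begin{lemma}\label{lem:least}
Suppose $\kappa_B\le\kappa_S$ and $\max(\chi,\chi_{\mathrm{prod}})<\min(L_B,L_S)$. Let $w$ be any assignment and put $\theta_0=(1-\chi/L_B)\chi$. There are an $L_B$-Lipschitz function $g_B$ and an $L_S$-Lipschitz function $g_S$ on $[0,1]$ such that
\[
g_B(1)-g_B(0)+g_S(1)-g_S(0)=\theta_0,\qquad
\frac1{\sigma_B^2}\sum_ig_B(p_i)^2+\frac1{\sigma_S^2}\sum_jg_S(q_j)^2\le z^2 .
\]
If $w$ arises from a product design, the same holds with $\theta_0=\chi_{\mathrm{prod}}$.
\end{lemma}

\begin{proof}
\emph{Step 1: four sets of weights.} Define vectors indexed by $e\in\{B1,B0,S1,S0\}$ through
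\[
t^{B1}_i=L_B(1-p_i),\quad t^{B0}_i=L_Bp_i,\quad t^{S1}_j=L_S(1-q_j),\quad t^{S0}_j=L_Sq_j .
\]
Let $\sigma_e$ be $\sigma_B$ or $\sigma_S$ according to the side. For $\gamma>0$, let $x_e>0$ be the unique solution of $\sum_k(x_e-t^e_k)_+=\gamma\sigma_e^2$, and put
\[
u^e_k=\frac{(x_e-t^e_k)_+}{\gamma\sigma_e^2},\qquad \mathsf b=\sum_e\sum_ku^e_kt^e_k,\qquad \mathsf v=\sum_e\sigma_e^2\|u^e\|^2 .
\]
Each $u^e$ is a probability vector that varies continuously with $\gamma$. Thus $\mathsf v$ is continuous in $\gamma$ and bounded away from zero and infinity, and we can choose $\gamma$ with $\gamma\sqrt{\mathsf v}=z$. For this choice,
\begin{equation}\label{eq:energy}
\sum_e\sigma_e^{-2}\sum_k(x_e-t^e_k)_+^2=\gamma^2\mathsf v=z^2 .
\end{equation}
Whenever $u^e_k>0$, we have $x_e=t^e_k+\gamma\sigma_e^2u^e_k$. Averaging with weights $u^e_k$ and summing over $e$ gives
\[
X:=\sum_ex_e=\mathsf b+\gamma\mathsf v=\mathsf b+z\sqrt{\mathsf v}.
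\]

\emph{Step 2: $X\ge\theta_0$.} Suppose instead that $X<\theta_0$. Then $x_{B1}+x_{B0}<L_B=t^{B1}_i+t^{B0}_i$ for all $i$, so $u^{B1}$ and $u^{B0}$ have disjoint supports. The same is true of $u^{S1}$ and $u^{S0}$, whence $\|u^{S1}\|^2+\|u^{S0}\|^2\ge4/J$. Put
\[
P=\frac I{L_S}\bigl(\|u^{B1}\|^2+\|u^{B0}\|^2\bigr)>0,\qquad
Q=\frac J{L_B}\bigl(\|u^{S1}\|^2+\|u^{S0}\|^2\bigr)\ge\frac4{L_B},
\]
so that $\mathsf v=\kappa_BP+\kappa_SQ$.

Apply Lemma~\ref{lem:conflict}(ii) to $w$ with $(u^{B1},u^{S0})$, and to $1-w$ with $(u^{B0},u^{S1})$. Adding the two bounds and using $1/x+1/y\ge4/(x+y)$ gives
\[
\mathsf b\ge4/(P+Q).
\]
Let $P'=P+Q-4/L_B>0$. Since $\kappa_B\le\kappa_S$ and $Q\ge4/L_B$,
\[
\mathsf v\ge\kappa_BP'+4\sigma_S^2/J .
\]
Since $4/(P+Q)\le\mathsf b\le\chi$, we have $P'\ge(1-\chi/L_B)(P+Q)$. Hence $\mathsf b\ge(1-\chi/L_B)\,4/P'$.

Set $h=2/(L_SP')$. Then $4/P'=2L_Sh$ and $\kappa_BP'=2\sigma_B^2/(hI)$. Therefore
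\[
X\ge\Bigl(1-\frac\chi{L_B}\Bigr)\Bigl\{2L_Sh+z\Bigl(\frac{2\sigma_B^2}{hI}+\frac{4\sigma_S^2}J\Bigr)^{1/2}\Bigr\}\ge\theta_0,
\]
a contradiction.

For a product design, suppose $X<\chi_{\mathrm{prod}}$. The supports are again disjoint. The row shares take only the values $0$ and $J_1/J$. The weight $u^{B1}_i$ is a nondecreasing function of $p_i$, and $u^{B0}_i$ is a nonincreasing one. Disjointness forces two distinct shares to occur, with $u^{B1}$ supported on the selected buyers and $u^{B0}$ uniform on the other $I_0$. The same holds for sellers. Thus
\[
\mathsf b\ge L_SI_0/I+L_BJ_0/J,\qquad \mathsf v\ge\sigma_B^2/I_0+\sigma_S^2/J_0 .
\]
The Cauchy--Schwarz inequality gives $\mathsf b\mathsf v\ge(\sqrt{\kappa_B}+\sqrt{\kappa_S})^2$. The arithmetic--geometric mean inequality then gives $X\ge3(z^2\mathsf b\mathsf v/4)^{1/3}\ge\chi_{\mathrm{prod}}$, a contradiction.

\emph{Step 3: the functions.} Put $y_e=x_e\theta_0/X\le x_e$, and define
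\[
g_B(p)=\{y_{B1}-L_B(1-p)\}_+-(y_{B0}-L_Bp)_+,\qquad
g_S(q)=\{y_{S1}-L_S(1-q)\}_+-(y_{S0}-L_Sq)_+ .
\]
Since $\sum_ey_e=\theta_0<\min(L_B,L_S)$, the two pieces of each function are nonzero on disjoint intervals. The functions therefore have the stated Lipschitz constants, and their increments from $0$ to $1$ sum to $\theta_0$. The bound on the sum of squares follows from \eqref{eq:energy} and $y_e\le x_e$.
\end{proof}

We now prove the two lower bounds. Both $\chi$ and $\chi_{\mathrm{prod}}$ tend to zero, so Lemma~\ref{lem:least} applies for large $I,J$. Fix $\epsilon\in(0,1)$ and a design with fixed totals. Apply the lemma to one assignment $w_0$ in its support. Its conclusion then holds for all assignments in the support, because they have the same shares up to order. In \eqref{eq:f}, take
\[
f_B=(1-\epsilon)^2g_B,\qquad f_S=(1-\epsilon)^2g_S,\qquad \zeta_{ij}(w)=L_M(\bar w-\bar w_0),
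\]
with $\nu_B=(1-\epsilon)\sigma_B$ and $\nu_S=(1-\epsilon)\sigma_S$. Then $\zeta_{ij}(W)=0$, $D(W)\le(1-\epsilon)z$, and $\theta=L_M+(1-\epsilon)^2\theta_0$.

The populations $Y^\pm$ satisfy the Lipschitz bound in Condition~\ref{cond:lip}. By the law of large numbers, $S_{B,a}\to\nu_B$ and $S_{S,a}\to\nu_S$ in probability. The centered fourth moment tends to $3(\nu_B^2+\nu_S^2)^2<C_4$. Hence $Y^\pm\in\mathcal L$ with probability $1-o(1)$, and this probability does not depend on the design or on $L_M$.

Suppose an estimator had margin of error less than $\theta$. Under $Y^+$, the event $\widehat\tau\le0$ implies $\tau-\widehat\tau\ge\theta$. Under $Y^-$, the event $\widehat\tau\ge0$ implies $\widehat\tau-\tau\ge\theta$. Thus
\[
\p_+(\widehat\tau\le0)+\p_-(\widehat\tau\ge0)\le\alpha+o(1).
\]
By Lemma~\ref{lem:test}(i), the left-hand side is at least $2\Phi\{-(1-\epsilon)z\}$, a constant larger than $\alpha$. This is a contradiction for large $I,J$. Since $\epsilon$ is arbitrary, the two values of $\theta_0$ give parts (i) and (iii). \qed

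\section{Proof of Proposition~\ref{prop:multi}}\label{app:multi}

\paragraph{Upper bound.} Put $h=N_{d-1}^{-1/3}$. For each $k<d$, draw two disjoint random groups of size $m_k=\lceil hN_k\rceil$ from population $k$, and label them $1$ and $0$. Split population $d$ at random into two groups whose sizes differ by at most one, also labelled $1$ and $0$. Use independent draws for the different populations. Give each tuple the label of its first labelled coordinate. Estimate $\bar Y^{(a)}$ by the mean observed outcome over the tuples whose coordinates all have label $a$.

Such a tuple receives treatment $a$. An entry in its $k$th slice can differ from $a$ only if one of the first $k-1$ coordinates of that entry has label $1-a$. These entries form a share at most $\sum_{l<d}m_l/N_l\le2dh$ of the slice. The observed mean is therefore within $Ch$ of the corresponding sample mean of $Y^{(a)}$.

To bound the variance of that sample mean, sample the populations one at a time. The successive means form a martingale. By the sampling fact in Section~\ref{app:sampling} and Jensen's inequality, the $k$th increment has second moment at most $C_4^{1/2}$ divided by the $k$th sample size. The mean squared error is thus at most
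\[
C\{h^2+(hN_{d-1})^{-1}+N_d^{-1}\}\le C\{N_{d-1}^{-2/3}+N_d^{-1}\}.
\]

\paragraph{Lower bound.} Average each assignment over its first $d-2$ coordinates. The result is an $N_{d-1}\times N_d$ matrix with entries in $[0,1]$, whose row and column means are the treated shares of the last two slices. Lemma~\ref{lem:conflict}(i) applies to this matrix. Use the populations from the proof of Theorem~\ref{thm:rate} with $r=s=1$, taken constant in the first $d-2$ coordinates. They lie in $\mathcal Y_d$ whenever Condition~\ref{cond:moment} holds, and the proof of Lemma~\ref{lem:test} is unchanged. This gives a lower bound of order $N_d^{-1}+N_{d-1}^{-2/3}$. \qed

\end{document}
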